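\documentclass[12pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}
\title[Pseudoconvex domains without Stein neighborhoods]
{Pseudoconvex domains over projective space without Stein neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 3$ we construct a pseudoconvex domain over $\CP^n$ whose
boundary is real analytic and contains a compact set laminated by complex
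curves. Its closure has no Stein neighborhood, and Kohn's regularity theorem
fails on it. Given $\frac14<s\le 1$, the domain can be chosen such that the
$\dbar$-equation is not solvable in the Sobolev space $W^s$.
\end{abstract}
\maketitle

\section{Laminated sets in pseudoconvex boundaries}

By a {\em domain over} a complex manifold $Z$ we mean a relatively compact
domain $\Omega$, with nonempty smooth boundary $b\Omega$, in a complex manifold
$X$ equipped with a locally biholomorphic map $\pi\colon X\to Z$. It is
{\em pseudoconvex} if the Levi form of $b\Omega$ is nonnegative.
We write $W^s(\Omega)$ for the $L^2$ Sobolev space of order $s$, and
$\|\cdot\|_s$ for its norm.

The closure of a domain over $\C^n$ carries the strongly plurisubharmonic
function $|\pi|^2$. Using such a function as a weight, Kohn \cite{Ko} proved
that if the domain is pseudoconvex, then the $\dbar$-equation is solvable in
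every $W^s(\Omega)$, $s\ge0$. Diederich and Forn\ae ss \cite{DF2} showed that a
bounded pseudoconvex domain in $\C^n$ with real analytic boundary has no
complex curves in its boundary, and that its closure is a Stein compactum.
This leads to a well known

\smallskip
{\em Question:}
Do these theorems remain true over the projective space $\CP^n$?
\smallskip

The positive curvature of $\CP^n$ suggests that they might. Pseudoconvex
domains over $\CP^n$ are Stein by Fujita \cite{Fu} and Takeuchi \cite{Ta}.
For domains in $\CP^n$, Ohsawa and Sibony \cite{OS} found an exponent $\eta>0$
such that $-\mathrm{dist}(\cdot,b\Omega)^\eta$ is plurisubharmonic, and this
gives estimates for $\dbar$ in $W^s$ for $s<\eta/2$ (see \cite{BC,CSW}).
For the problem of larger $s$, in particular $s=1$, we refer to Fu and Shaw
\cite{FS}. We show that the answer is negative in every dimension $n\ge3$.

\begin{theorem}\label{main}
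For any integers $n\ge 3$ and $m\ge 2$ there is a pseudoconvex domain $\Omega$
over $\CP^n$, with real analytic boundary, which has the following properties.
\begin{itemize}
\item[(a)] The boundary $b\Omega$ contains a compact real analytic
$3$-manifold $K$ foliated by complex curves. There is no strongly
plurisubharmonic function near $K$, and neither $\overline\Omega$ nor
$\pi(\overline\Omega)$ has a Stein neighborhood.
\item[(b)] There is a real analytic $\dbar$-closed $(0,1)$-form $\alpha$ near
$\overline\Omega$ such that the equation $\dbar u=\alpha$ has no bounded
solution on $\Omega$.
\item[(c)] If $2m\ge n$ and $\frac14+\frac{n}{4m}\le s\le 1$, then there is a
$\dbar$-closed $(0,1)$-form in $W^s(\Omega)$ which is not equal to $\dbar u$ for
any $u\in W^s(\Omega)$.
\end{itemize}
If $m=2$ then $\pi$ is injective on $\overline\Omega$, except that it
identifies the points of $K$ in pairs.
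\end{theorem}

Note that (b) and (c) concern all solutions, and not only the canonical one.
Taking $m$ large, we see that no Sobolev exponent $s\in(\frac14,1]$ works for
all pseudoconvex domains over $\CP^n$. Taking $m=2$, we obtain a Stein open
subset of $\CP^n$ whose boundary is a real analytic hypersurface touching
itself along a $3$-manifold. Property (b) holds on this subset for every
$n\ge3$, and solvability in $W^1$ fails on it for $n=3,4$.

Our starting point was the paper \cite{FW} by Forstneri\v c and Wold. They
prove that laminated sets with a suitable global product structure are Stein
compacta, and they point to worm type phenomena as the difficulty in the
general case (see also \cite{FL}). Our domain is a worm in which the annulus
is replaced by a compact lamination. Its defining function is modeled on those
of Diederich and Forn\ae ss \cite{DF1,DF3}. The lamination comes from the
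boundary of a flat disc bundle of the kind studied by Diederich and Ohsawa
\cite{DO}, and the scaling in the proof of (c) is in the spirit of Barrett
\cite{Ba}. The main point is to place this lamination in an explicit algebraic
surface whose normal bundle is the $a$-th power of the normal bundle of the
foliation, with $2<a<3$. Both inequalities are used to obtain pseudoconvexity.

\begin{remark}
Since $a$ is not an integer, the defining function is single valued only on a
covering. This is the reason for the self-contact when $m=2$. We do not obtain
an example whose boundary is embedded in $\CP^n$, and we do not treat the
case $n=2$.
\end{remark}

\begin{proof}[Construction of $\Omega$ and proof of Theorem \ref{main} (a)]
Set
\[
   g=4m+1,\qquad \epsilon=\frac1{g-1}=\frac1{4m},\qquad
   a=(2g+2)\epsilon=2+\frac1m .
\]
Let $E$ be the total space of the bundle $\cO(g)^{\oplus(n-1)}\to\CP^1$. Its
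points are the classes $[\xi,\eta,v]$ of triples in
$(\C^2\setminus\{0\})\times\C^2\times\C^{n-3}$ under
$(\xi,\eta,v)\sim(t\xi,t^g\eta,t^gv)$, $t\in\C^*$. Sections of $\cO(k)$ on $E$
are functions that are homogeneous of degree $k$ for this action. Put
$E_0=\{v=0\}$. We first construct a domain over $E$, and then pull it back to
$\CP^n$.

Let $C=\HH/\Gamma$ be a hyperelliptic curve of genus $g$, where $\HH$ is the
upper half-plane. The pull-back of $\cO(g-1)$ by the double covering
$C\to\CP^1$ is the canonical bundle. Hence this covering is induced by a
holomorphic map $\xi=(\xi_0,\xi_1)\colon\HH\to\C^2\setminus\{0\}$ satisfying
\begin{equation}\label{aut}
   \xi(\gamma z)=j_\gamma(z)\xi(z),\qquad j_\gamma(z)^{g-1}\gamma'(z)=1
   \qquad(\gamma\in\Gamma).
\end{equation}
The Wronskian $W=\xi_0\xi_1'-\xi_1\xi_0'$ transforms by $j_\gamma^{g+1}$, and
its divisor is the ramification divisor. Thus $W^2=F(\xi)$ for a binary form
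$F$ of degree $2g+2$ with simple zeros, and $(\xi,W)$ identifies $C$ with the
curve $W^2=F(\xi)$ in $\cO(g+1)$. Define
\[
   P=(\xi_0\eta_1-\xi_1\eta_0)^2-F(\xi),\qquad S=\{P=0\}\cap E_0 .
\]
For $z\in\HH$ and $\tau\in\CP^1\setminus\{z\}$ let
\begin{equation}\label{iota}
   \iota(z,\tau)=\Bigl(\xi(z),\ \xi'(z)+\frac{2\epsilon}{z-\tau}\,\xi(z)\Bigr)
   \in\C^2\times\C^2 .
\end{equation}
(For $\tau=\bar z$ the second component is the classical Maass derivative
of $\xi$.)

\begin{lemma}\label{surface}
We have $dP\ne0$ on $\{P=0\}$, and $\iota$ induces a biholomorphism of
$\{(z,\tau)\in\HH\times\CP^1\colon\tau\ne z\}/\Gamma$ onto $S$.
\end{lemma}

\begin{proof}
At a zero of $P$, either $\xi_0\eta_1-\xi_1\eta_0\neq0$ and
$\partial P/\partial\eta\ne0$, or else $F(\xi)=0$ and $dP=-dF\ne0$.
Taking the logarithmic derivative in $z$ of the identity
$(\gamma z-\gamma\tau)^2=\gamma'(z)\gamma'(\tau)(z-\tau)^2$ gives
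\[
   \frac{2\gamma'(z)}{\gamma z-\gamma\tau}
   =\frac{2}{z-\tau}+\frac{\gamma''(z)}{\gamma'(z)} .
\]
Since $j_\gamma'/j_\gamma=-\epsilon\gamma''/\gamma'$ by (\ref{aut}), the second
component of $\iota$ transforms by $j_\gamma/\gamma'=j_\gamma^g$. So $\iota$
descends to the quotient. On its image we have
$\xi_0\eta_1-\xi_1\eta_0=W(z)$. The surface $S$ is fibered over $C$ by the
affine lines $\{\eta\colon\xi_0\eta_1-\xi_1\eta_0=W\}$, and (\ref{iota})
parametrizes each of them by $1/(z-\tau)\in\C$. The induced map is therefore a
holomorphic bijection.
\end{proof}

By means of $\iota$ we view sections of $\cO(k)$ on $S$ as functions of
$(z,\tau)$ that transform by $j_\gamma^k$. Let $M\subset S$ be the image of
$\HH\times\RP^1$. This is a compact connected real analytic $3$-manifold,
foliated by the complex curves $\tau=\mathrm{const}$. For $\tau$ near $\RP^1$
put
\[
   p(z,\tau)=\frac{\im z}{(\tau-z)(\tau-\bar z)},\qquad
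   q=(z-\tau)^2p,\qquad
   Y=\frac12\log\Bigl|\frac{\tau-\bar z}{\tau-z}\Bigr| .
\]
The form $p\,d\tau$ and the function $Y$ are $\Gamma$-invariant, while $q$
transforms by $\gamma'(z)$. Hence $Y$ is a defining function of $M$ in $S$, and
$q$ is a nowhere vanishing real analytic section of $\cO(1-g)=\cO(-4m)$ near $M$
in $S$. For real $\tau$ the function $p$ is the Poisson kernel, so
\begin{equation}\label{poisson}
   (\log p)_{z\bar z}=(\log\im z)_{z\bar z}=-|(\log p)_z|^2
   =-\frac1{4(\im z)^2}.
\end{equation}

Extend $Y$ and $q$ real analytically to a neighborhood of $M$ in $E_0$, and then
to a small neighborhood $U$ of $M$ in $E$, independently of $v$. Give $\cO(1)$
over $U$ the metric for which $\|q\|=1$. Since $|q|=\im z$ on $M$, a section $f$
of $\cO(k)$ has the norm
\begin{equation}\label{norm}
   \|f\|=(\im z)^{k\epsilon}|f|\qquad\text{on }M .
\end{equation}
Let $\wt U=\{\lambda\in\cO(-4)|_U\colon\lambda^m=q\}$. This is an unbranched
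$m$-sheeted covering of $U$, and we give it the complex structure lifted from
$U$. The preimage $\wt M$ of $M$ is connected, because $q$ has winding number
$\pm1$ on the circles $\{z\}\times\RP^1$. As $P$ is a section of $\cO(8m+4)$,
\[
   \zeta=q^2\lambda P
\]
is a function on $\wt U$. For a large constant $A$ we set
\begin{equation}\label{rho}
   \rho=-\re\zeta+A|\zeta|^2+Y^2+\|v\|^2,\qquad D=\{\rho<0\}\subset\wt U .
\end{equation}
With $v$ written in a local unitary frame, $(\zeta,Y,v)$ is a submersion with
the zero set $\wt M$. In these variables $\rho<0$ describes an ellipsoid which
has the origin in its boundary and shrinks to the origin as $A\to\infty$.
So for large $A$ the set $D$ is a relatively compact domain with real analytic
boundary, and $\wt M\subset bD$. On $\overline D$ we have
\begin{equation}\label{size}
   A|\zeta|^2+Y^2+\|v\|^2\le\re\zeta\le|\zeta|\le 1/A .
\end{equation}

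\begin{lemma}\label{levi}
If $A$ is large enough then $D$ is pseudoconvex.
\end{lemma}

\begin{proof}
Every point of $M$ is represented by a pair $(z,\tau)$ with $\tau\ne\infty$.
Near such a point, extend $z$, $\tau=x+iy$ and the frame of $\cO(1)$ given by
$\iota$ holomorphically from $S$ to $E$, independently of $v$. On a sheet of
$\wt U$ let $(z-\tau)^{2a}$ denote the $m$-th root of $(z-\tau)^{4m+2}$ for
which $q^2\lambda=(z-\tau)^{2a}p^a$ on $\wt M$, and put $w=(z-\tau)^{2a}P$.
Then $(z,\tau,w,v)$ are holomorphic coordinates in which
$\wt M=\{y=0,\ w=0,\ v=0\}$. We call them {\em adapted}. Finitely many
relatively compact adapted charts cover $\wt M$, and they cover $\overline D$
for large $A$. All constants in this proof are independent of $A$.

Write $p=p(z,x)$. Then $\zeta/(p^aw)$ is a smooth function which equals $1$ on
$\wt M$, and $Y=py+O(y^2)$ on $\{w=0\}$. Hence $r=p^{-a}\rho$ has the form
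\[
   r=-\re w+A\varphi|w|^2+\psi y^2+\mu|v|^2+R,\qquad R=\re(wR_1),
\]
where $\varphi,\psi,\mu,R_1$ are smooth functions of $(z,\tau,w)$ that do not
depend on $A$, and on $\wt M$ we have
\begin{equation}\label{coeff}
   \varphi=p^a,\qquad\psi=p^{2-a},\qquad
   \mu=(\im z)^{2+2\epsilon}p^{-a},\qquad R_1=0 .
\end{equation}

Fix a point of $bD$ and a vector $L=(\dot z,\dot\tau,\dot w,\dot v)$ at this
point with $\partial r(L)=0$. Put $Z=\dot z\,(\log p)_z$ and
\begin{gather*}
   d_1=A\varphi|w|^2,\qquad d_2=\psi y^2,\qquad d_3=\mu|v|^2,\qquad
   d=d_1+d_2+d_3,\\
   e_1=\sqrt{A\varphi}\,(\dot w+awZ),\qquad
   e_2=\sqrt{\psi/2}\,\bigl(\dot\tau+2i(2-a)yZ\bigr),\\
   e_3=\sqrt\mu\,\bigl(\dot v+\dot z(\log\mu)_z\,v\bigr),\qquad
   Q=|e_1|^2+|e_2|^2+|e_3|^2,\qquad N=Q+d|Z|^2 .
\end{gather*}
By (\ref{size}) we have $d=O(1/A)$. The numbers $\sqrt A|w|$, $|y|$, $|v|$ are
$O(\sqrt d)$, and the numbers $\sqrt d|\dot z|$, $|\dot\tau|$, $\sqrt A|\dot w|$,
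$|\dot v|$ are $O(\sqrt N)$. We claim that the Levi form $\mathcal Lr$ and the
differential $\partial r$ satisfy
\begin{align}
   \mathcal Lr(L)&=Q+\bigl(-ad_1+(a-2)(3-a)d_2+2\epsilon d_3\bigr)|Z|^2
        +O(N/\sqrt A),\label{L}\\
   \partial r(L)&=\frac{A\varphi\bar w-\frac12}{\sqrt{A\varphi}}\,e_1
      -i\sqrt{2\psi}\,y\,e_2+\sqrt\mu\,\bar v\cdot e_3\label{T}\\
      &\qquad+\Bigl(\frac a2w+(a-2)d_2\Bigr)Z+O(\sqrt N/A).\notag
\end{align}
Indeed, suppose first that $R=0$ and that $\varphi,\psi,\mu$ are the functions
of $z$ given by (\ref{coeff}), with $x$ frozen. By (\ref{poisson}) the Levi
forms of the three quadratic terms of $r$ are then
\begin{gather*}
   A\varphi\bigl(|\dot w|^2+2\re(awZ\overline{\dot w})+a(a-1)|wZ|^2\bigr)
      =|e_1|^2-ad_1|Z|^2,\\
   \psi\bigl(\tfrac12|\dot\tau|^2+2\re(i(2-a)yZ\overline{\dot\tau})
      +(2-a)(1-a)y^2|Z|^2\bigr)\\
      \hspace{12em}=|e_2|^2+(a-2)(3-a)d_2|Z|^2,
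\end{gather*}
and $|e_3|^2+(a-2-2\epsilon)d_3|Z|^2$, where $a-2-2\epsilon=2\epsilon$. Also
\[
   \partial r(L)=-\tfrac12\dot w+A\varphi\bar w(\dot w+awZ)
   +\psi\bigl(-iy\dot\tau+(2-a)y^2Z\bigr)+\sqrt\mu\,\bar v\cdot e_3 .
\]
This gives (\ref{L}) and (\ref{T}) without error terms. In the general case,
$\varphi,\psi,\mu$ and their derivatives in $z,\bar z$ differ from the frozen
values by $O(|y|+|w|)=O(\sqrt d)$. These differences, together with the
derivatives of $\varphi,\psi,\mu$ in the variables $\tau,w$, contribute
$O(\sqrt d\,N)$ to $\mathcal Lr(L)$ and $O(d\sqrt N)$ to $\partial r(L)$.
Finally, $R_1$ and its derivatives in $z,\bar z$ are $O(\sqrt d)$, so
\[
   R=O(d/\sqrt A),\qquad\partial R(L)=O\bigl(\sqrt{dN/A}\bigr),\qquad
   \mathcal LR(L)=O(N/\sqrt A).
\]
This proves the claim.

The equation $r=0$ gives $\re w=d+R\ge0$ and
\[
   |A\varphi w-\tfrac12|^2+A\varphi(d_2+d_3)=\tfrac14-A\varphi R
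   =\tfrac14+O(1/\sqrt A).
\]
It follows that $|\frac a2w+(a-2)d_2|\ge\frac a2|w|$ and that
\[
   |A\varphi w-\tfrac12|^2+A\varphi(2d_2+d_3)\le\tfrac12+O(1/\sqrt A).
\]
Multiply (\ref{T}) by $\sqrt{A\varphi}$, use that $\partial r(L)=0$, and apply the
Cauchy--Schwarz inequality. We get
\[
   \frac{a^2}{4}\,d_1|Z|^2\le\frac12\,Q+O(N/\sqrt A).
\]
In particular, $N$ is comparable to $Q+(d_2+d_3)|Z|^2$. Inserting the last
inequality in (\ref{L}) yields
\[
   \mathcal Lr(L)\ge\Bigl(1-\frac2a\Bigr)Q
   +\bigl((a-2)(3-a)d_2+2\epsilon d_3\bigr)|Z|^2-O(N/\sqrt A).
\]
Since $2<a<3$, the right hand side is at least a positive constant times $N$
when $A$ is large.
\end{proof}

We now pass to $\CP^n$, with homogeneous coordinates
$(\xi,\omega)\in\C^2\times\C^{n-1}$. For binary forms $b_1,\dots,b_{n-1}$ of
degree $g$ define $\Phi\colon\CP^n\setminus\{\xi=0\}\to E$ by
\[
   \Phi[\xi:\omega]=
   \bigl[\xi,\ \omega_1^g+b_1(\xi),\dots,\omega_{n-1}^g+b_{n-1}(\xi)\bigr].
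\]
This is a finite Galois covering with $\Phi^*\cO(1)=\cO(1)$. Its group $G$
multiplies the $\omega_j$ by $g$-th roots of unity. Its branch locus is
$B=\bigcup B_j$, where $B_j$ is the hypersurface on which the $j$-th fiber
coordinate equals $b_j(\xi)$. As a function of the point and of the forms
$b_j$ together, $\Phi$ is a submersion. By Sard's theorem we can fix the $b_j$
such that $\Phi$ is transverse to $M$. It is then transverse to the leaves of
$M$ as well: the image of $d\Phi$ and the tangent line of a leaf span a complex
subspace of real codimension at most one. In particular, the leaves are
transverse to each $B_j$.

Let $\pi\colon X\to\Phi^{-1}(U)\subset\CP^n$ be the pull-back of the covering
$\wt U\to U$. The group $G$ acts on $X$, and we denote the quotient map
$X\to\wt U$ again by $\Phi$. Set
\[
   \Omega=\Phi^{-1}(D),\qquad K=\Phi^{-1}(\wt M).
\]
By transversality, $K$ is a compact real analytic $3$-manifold foliated by
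complex curves, and $(\zeta,Y,v)\circ\Phi$ is a submersion near $K$. Hence for
large $A$ the set $\Omega$ is a bundle of ellipsoids over $K$, with the real
analytic defining function $\rho\circ\Phi$, and $K\subset b\Omega$. It is
pseudoconvex by Lemma \ref{levi}, since $\Phi$ is holomorphic.

To see that $\Omega$ is connected, note that each $B_j$ meets $M$. Otherwise the
logarithm of the norm of its defining section would attain a minimum on $M$,
although by (\ref{poisson}) and (\ref{norm}) it is strictly superharmonic on
the leaves. So each cyclic factor of $G$ has a fixed point in $K$. As $G$ is
abelian and permutes the components of $K$ transitively, $K$ is connected, and
hence so is $\Omega$.

A strongly plurisubharmonic function near $K$ would attain its maximum over $K$
on some leaf, which is impossible. A Stein neighborhood of $\overline\Omega$ or
of $\pi(\overline\Omega)$ would provide such a function. This proves (a).
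If $m=2$, the deck transformation of $\pi$ changes the sign of $\zeta\circ\Phi$.
By (\ref{size}) we have $\re\zeta\circ\Phi\ge0$ on $\overline\Omega$, with equality
exactly on $K$. This proves the last assertion of the theorem.
\end{proof}

\section{The Cauchy--Riemann equation near a leaf}

To prove (b) and (c) we restrict holomorphic sections of negative line bundles
to discs in $D$ which converge to a leaf. We keep the notation of Section 1.
In the proof of (c) we may have to increase $A$ once more; after that $A$ is
fixed, and constants may depend on it.

After conjugating $\Gamma$ we may assume that no nontrivial element of $\Gamma$
fixes $0\in\R$. Then $z\mapsto[\iota(z,0)]$ maps $\HH$ bijectively onto a leaf of
$M$. We lift this leaf to $\wt M$, which determines a branch of $z^{2a}$ as in
the proof of Lemma \ref{levi}. From now on
\[
   p=p(z,0)=\im z/|z|^2 .
\]
Pick $z_0\in\HH$ such that $W(z_0)\ne0$ and $[\iota(z_0,0)]\notin B$. Since
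$dP\neq0$ along the leaf and $\HH$ is Stein, there is a holomorphic map
$V\colon\HH\to\C^2\times\C^2$ such that
\[
   z^{2a}\,dP_{\iota(z,0)}(V(z))=1 .
\]
As $\partial P/\partial\eta\ne0$ at $\iota(z_0,0)$, we can also arrange that the
$\xi$-component of $V(z_0)$ is zero. Define
\[
   \Psi(z,\tau,w,v)=\bigl(\iota(z,\tau)+wV(z),\ v\bigr).
\]
For $z$ in a relatively compact subset of $\HH$ and small $(\tau,w,v)$, the map
$\Psi$ induces a holomorphic chart on $\wt U$ along the lifted leaf. In this
chart a section $f$ of $\cO(k)$ is represented by the function $f\circ\Psi$. As
$(\tau,w,v)\to0$ we have, locally uniformly in $z$,
\begin{equation}\label{long}
\begin{gathered}
   \zeta=p^aw\,(1+o(1)),\qquad Y=p\im\tau+O(|\tau|^2+|w|),\\
   \|f\|=(\im z)^{k\epsilon}|f\circ\Psi|\,(1+o(1)).
\end{gathered}
\end{equation}
In particular, the map $\Psi_\delta(z)=\Psi(z,0,\delta,0)$ sends any given
compact subset of $\HH$ into $D$ when $\delta>0$ is small.

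\begin{proof}[Proof of Theorem \ref{main} (b)]
The form $\alpha=\Phi^*(\dbar q/q)$ is real analytic and $\dbar$-closed on $X$.
Suppose that $\dbar u=\alpha$ with $u$ bounded on $\Omega$. Averaging over $G$ we
may assume that $u$ comes from a function $u_0$ on $D$. The section
$f=qe^{-u_0}$ of $\cO(1-g)$ is bounded and holomorphic off $B$, hence it is
holomorphic on $D$. Moreover, $c\le\|f\|\le1/c$ for some $c>0$.
By (\ref{long}) and Montel's theorem, a subsequence of the functions
$f\circ\Psi_\delta$ converges as $\delta\to0$ to a function $h\in\cO(\HH)$ with
\[
   c\im z\le|h(z)|\le c^{-1}\im z .
\]
The upper bound shows that $h$ has zero boundary values on $\R$. Thus $h=0$,
which contradicts the lower bound.
\end{proof}

For (c) we need holomorphic functions which concentrate along a piece of the
leaf. Let $\Delta\subset\CP^1$ be a small closed disc around $[\xi(z_0)]$. For
large $A$, the part of $D$ over $\Delta$ splits into two pieces corresponding to
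the two sheets of $C$. Let $D'$ be the piece for the sheet which contains
$z_0$. We choose $\Delta$ so small that the part of our leaf near $z_0$ which lies
over $\Delta$ does not meet $B$.

\begin{lemma}\label{peak}
For small $\delta>0$ there are holomorphic functions $F_\delta$ on $D'$ such that
$|F_\delta(\Psi_\delta(z_0))|$ is bounded away from zero, and the $W^s$ norm of
$F_\delta\circ\Phi$ on $\Phi^{-1}(D')$ is $O(\delta^{n/2-s})$ for $s=0,1$.
\end{lemma}

\begin{proof}
Near $\overline{D'}$ we consider $z$ as a function of $[\xi]$ and use the frame
of $\cO(1)$ given by $\xi(z)$. We extend $\tau$ holomorphically, with values in
$\CP^1$, by solving (\ref{iota}) for $\tau$ in terms of a component $\eta_i$
with $\xi_i(z_0)\neq0$. Put
\[
   \zeta_0=\zeta\cdot\Bigl(\frac{(z-\tau)^2p(z_0,\tau)}{q}\Bigr)^{a},\qquad
   \kappa=\tau^2p(z_0,\tau).
\]
The quotient in parentheses is positive on $\wt M$, and we take its principal
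power. Locally $\zeta_0$ is a branch of $((z-\tau)^2p(z_0,\tau))^aP$, so it is
holomorphic. For large $A$ we have $|\zeta_0|\asymp|\zeta|$ and
$|\arg\zeta_0|\le2\pi/3$ on $D'$.

The function $\kappa$ is holomorphic near $\RP^1$ and nonnegative on $\RP^1$,
and its only zero is a double zero at $\tau=0$. If $\kappa_0\ge0$ denotes its
value at the point of $\RP^1$ nearest to $\tau$, then
$\kappa=\kappa_0+O(|Y|\sqrt{\kappa_0}+Y^2)$. For $\delta,c>0$ we have
$|\delta+\zeta_0+c\kappa_0|\ge\frac12(\delta+|\zeta_0|+c\kappa_0)$, and
$Y^2+\|v\|^2\le|\zeta|$ by (\ref{size}). For a small fixed $c>0$ it follows that
\[
   |\delta+\zeta_0+c\kappa|\gtrsim\delta+|\zeta|+|\kappa|+\|v\|^2
   \qquad\text{on }D'.
\]
Set $F_\delta=\delta^n(\delta+\zeta_0+c\kappa)^{-n}$. At $\Psi_\delta(z_0)$ both
$\zeta_0$ and $\kappa$ are $O(\delta)$, which gives the lower bound.

Outside a fixed neighborhood of $\wt M\cap\{\tau=0\}$ in $\overline{D'}$, the
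function $F_\delta$ and its gradient are $O(\delta^n)$. Over this neighborhood
$\Phi$ is unbranched, and the square of the $W^s$ norm there is at most a
constant times
\[
   \delta^{2n}\int_{\C^{n-1}}
   \frac{dV(w,\tau,v)}{(\delta+|w|+|\tau|^2+|v|^2)^{2n+2s}}
   =O(\delta^{n-2s}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (c)]
Assume that every $\dbar$-closed $(0,1)$-form $\alpha$ in $W^s(\Omega)$ equals
$\dbar u$ for some $u\in W^s(\Omega)$. By the open mapping theorem we can choose
$u$ with $\|u\|_s\lesssim\|\alpha\|_s$.

Let $\nu=(n-1)(g-1)$ and $J=(\omega_1\cdots\omega_{n-1})^{g-1}$. Up to a
constant, the section $J$ of $\cO(\nu)$ is the Jacobian of $\Phi$. Let $\ell$ be
a linear form in $\xi$ which vanishes at $\xi(z_0)$, let $\sigma$ be a holomorphic
frame of $\cO(1-\nu)$ over $\Delta$, and let $\chi$ be a cutoff function,
supported in the interior of $\Delta$, which equals $1$ near $[\xi(z_0)]$.
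The form
\[
   \alpha_\delta=J\,\Phi^*\bigl(F_\delta\,\sigma\,\ell^{-1}\,\dbar\chi\bigr),
\]
extended by zero outside $\Phi^{-1}(D')$, is a scalar valued $\dbar$-closed
$(0,1)$-form on $\Omega$. By Lemma \ref{peak} and interpolation we have
$\|\alpha_\delta\|_s\lesssim\delta^{n/2-s}$, and the same bound holds for
$(\chi F_\delta)\circ\Phi$. Solve $\dbar u=\alpha_\delta$ with
$\|u\|_s\lesssim\delta^{n/2-s}$. By averaging we may assume that $u$ transforms
under $G$ by the same character as $J$. Then $u=J\,\Phi^*u_\delta$ for a section
$u_\delta$ of $\cO(-\nu)$ on $D$. Since $J$ is the Jacobian,
\begin{equation}\label{change}
   \int_D\|u_\delta\|^2\,\theta\,dV\asymp
   \int_\Omega|u|^2\,(\theta\circ\Phi)\,dV
\end{equation}
for every weight $\theta\ge0$. In particular $u_\delta$ is in $L^2$, so the
equation $\dbar u_\delta=F_\delta\sigma\ell^{-1}\dbar\chi$ extends across $B$.
Therefore
\[
   f_\delta=\chi F_\delta\,\sigma-\ell\,u_\delta
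\]
is a holomorphic section of $\cO(1-\nu)$ on $D$ which equals $F_\delta\sigma$ on
$D'\cap\{\ell=0\}$. Put $h_\delta=f_\delta\circ\Psi_\delta$. The point
$\Psi_\delta(z_0)$ lies in $\{\ell=0\}$ by the choice of $V(z_0)$, so
\begin{equation}\label{lower}
   |h_\delta(z_0)|\gtrsim1 .
\end{equation}
By (\ref{long}), the norm of $f_\delta$ at $\Psi_\delta(z)$ is
$(\im z)^{-k}|h_\delta(z)|(1+o(1))$, where $k=n-1-\epsilon$. Set
\[
   e=a\Bigl(\frac n2-s\Bigr)-k=1-2s+(2n+1-4s)\epsilon .
\]
The assumption $s\ge\frac14+n\epsilon$ gives $e\le\frac12$. If $s=1$, the
assumption $2m\ge n$ gives $e<0$.

{\em Case 1: $s<1$.} We use the fractional Hardy inequality \cite{He},
\[
   \int_{\R^2}|\phi(x)|^2|x|^{-2s}\,dx\le C_s\|\phi\|_{W^s(\R^2)}^2,
   \qquad 0\le s<1 .
\]
Functions in $W^s(\Omega)$ extend across $b\Omega$, and the real and imaginary
parts of $\zeta\circ\Phi$ belong to a system of local coordinates. Applying the
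inequality in these two variables and using (\ref{change}), we obtain
\begin{equation}\label{hardy}
   \int_D\|f_\delta\|^2|\zeta|^{-2s}\,dV\lesssim\delta^{n-2s}.
\end{equation}

Fix a relatively compact open set $H\subset\HH$. The constants below are
independent of $H$, provided that $\delta$ is small in terms of $H$. For
$z\in H$ put $t=\delta p^a$ and consider, in the chart $\Psi$, the slice
\[
   T_z=\Bigl\{(\tau,w,v)\colon\ |w-\delta|<\frac\delta2,\quad
   p|\tau|<\frac{\sqrt t}3,\quad(\im z)^{g\epsilon}|v|<\frac{\sqrt t}3\Bigr\}.
\]
By (\ref{rho}) and (\ref{long}) it is contained in $D$, and $|\zeta|\asymp t$ on
it. Along the leaf, the volume element
\[
   \Bigl|\frac{dz}{\im z}\wedge p\,d\tau\wedge p^a dw\wedge
   \bigwedge_j(\im z)^{g\epsilon}dv_j\Bigr|^2
\]
is the restriction of a continuous positive volume element of $\wt U$ defined
along the compact set $\wt M$. Indeed, it is determined by the invariant forms
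$|dz|/\im z$ and $p\,d\tau$ on $S$, by $d\zeta$, and by the metric on $\cO(g)$. It is
therefore uniformly comparable to $dV$. With respect to its last three factors
the volume of $T_z$ is a constant times $t^n$. The mean value inequality on
$T_z$ and (\ref{hardy}) now give
\[
   \int_H|h_\delta|^2(\im z)^{-2k-2}\,p^{a(n-2s)}\,dV(z)\lesssim1 .
\]
Hence a subsequence of the $h_\delta$ converges locally uniformly to a function
$h\in\cO(\HH)$ such that
\[
   \int_\HH\bigl|z^{-a(n-2s)}h(z)\bigr|^2(\im z)^{2e-2}\,dV(z)<\infty .
\]
Since $2e-2\le-1$, the Bergman space of $\HH$ with this weight is trivial.
Thus $h=0$, which contradicts (\ref{lower}).

{\em Case 2: $s=1$.} Here we use a pointwise estimate. Outside any fixed
neighborhood of $B$, the $W^1$ norm of $f_\delta$ is $O(\delta^{n/2-1})$.
As the leaves are transverse to the $B_j$, every point of $\wt M$ has an adapted
chart, with $z$ ranging over a disc $|z-z_1|\le2r_1$, in which the part
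$r_1\le|z-z_1|\le2r_1$ stays away from $B$. We cover $\wt M$ by the inner parts
of finitely many such charts. There are $c,t_0>0$ such that, for real $x$ and
$0<t\le t_0$, the subset
\[
   |\tau-x|\le c\sqrt t,\qquad|w-t|\le t/2,\qquad|v|\le c\sqrt t
\]
of each chart lies in $D$. Its part over the annulus has volume comparable to
$t^n$. The mean value inequality, followed by the maximum principle in $z$, gives
$|\partial f_\delta/\partial w|\lesssim t^{-n/2}\delta^{n/2-1}$ on the
corresponding set with half the radii and with $|z-z_1|\le r_1$. For $t=t_0$ we
get $|f_\delta|\lesssim\delta^{n/2-1}$ in the same way. Integrating in the
direction of $\re w$ and using that $n\ge3$, we obtain on the smaller sets
\[
   \|f_\delta\|\lesssim t^{1-n/2}\,\delta^{n/2-1}.
\]
If $z$ lies in a compact subset of $\HH$ and $\delta$ is small, then by
(\ref{long}) the point $\Psi_\delta(z)$ belongs to one of these sets, with
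$t\asymp\delta p^a$. Hence a subsequence of the $h_\delta$ converges to a function
$h\in\cO(\HH)$ satisfying
\[
   |h(z)|\lesssim(\im z)^k\,p^{a(1-n/2)}=|z|^{a(n-2)}(\im z)^{-e}.
\]
Since $e<0$, the function $h$ has zero boundary values on $\R$. Thus $h=0$, which
again contradicts (\ref{lower}).
\end{proof}

\bibliographystyle{amsplain}
\begin{thebibliography}{10}

\bibitem{Ba}
BARRETT, D.\ E.,
Behavior of the Bergman projection on the Diederich--Forn\ae ss worm.
Acta Math., 168 (1992), 1--10.

\bibitem{BC}
BERNDTSSON, B., CHARPENTIER, Ph.,
A Sobolev mapping property of the Bergman kernel.
Math.\ Z., 235 (2000), 1--10.

\bibitem{CSW}
CAO, J., SHAW, M.-C., WANG, L.,
Estimates for the $\dbar$-Neumann problem and nonexistence of $C^2$ Levi-flat
hypersurfaces in $\CP^n$.
Math.\ Z., 248 (2004), 183--221.

\bibitem{DF1}
DIEDERICH, K., FORN\AE SS, J.\ E.,
Pseudoconvex domains: an example with nontrivial Nebenh\"ulle.
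Math.\ Ann., 225 (1977), 275--292.

\bibitem{DF2}
D⁠IEDERICH, K., FORN\AE SS, J.\ E.,
Pseudoconvex domains with real-analytic boundary.
Ann.\ of Math.\ (2), 107 (1978), 371--384.

\bibitem{DF3}
DIEDERICH, K., FORN\AE SS, J.\ E.,
A smooth pseudoconvex domain without pseudoconvex exhaustion.
Manuscripta Math., 39 (1982), 119--123.

\bibitem{DO}
DIEDERICH, K., OHSAWA, T.,
Harmonic mappings and disc bundles over compact K\"ahler manifolds.
Publ.\ Res.\ Inst.\ Math.\ Sci., 21 (1985), 819--833.

\bibitem{FL}
FORSTNERI\v C, F., LAURENT-THI\'EBAUT, C.,
Stein compacts in Levi-flat hypersurfaces.
Trans.\ Amer.\ Math.\ Soc., 360 (2008), 307--329.

\bibitem{FW}
FORSTNERI\v C, F., WOLD, E.\ F.,
Fibrations and Stein neighborhoods.
Proc.\ Amer.\ Math.\ Soc., 138 (2010), 2037--2042.

\bibitem{FS}
FU, S., SHAW, M.-C.,
Sobolev estimates and duality for $\dbar$ on domains in $\CP^n$.
Pure Appl.\ Math.\ Q., 18 (2022), 503--529.

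\bibitem{Fu}
FUJITA, R.,
Domaines sans point critique int\'erieur sur l'espace projectif complexe.
J.\ Math.\ Soc.\ Japan, 15 (1963), 443--473.

\bibitem{He}
HERBST, I.\ W.,
Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$.
Comm.\ Math.\ Phys., 53 (1977), 285--294.

\bibitem{Ko}
KOHN, J.\ J.,
Global regularity for $\dbar$ on weakly pseudo-convex manifolds.
Trans.\ Amer.\ Math.\ Soc., 181 (1973), 273--292.

\bibitem{OS}
OHSAWA, T., SIBONY, N.,
Bounded p.s.h.\ functions and pseudoconvexity in K\"ahler manifold.
Nagoya Math.\ J., 149 (1998), 1--8.

\bibitem{Ta}
TAKEUCHI, A.,
Domaines pseudoconvexes infinis et la m\'etrique riemannienne dans un espace
projectif.
J.\ Math.\ Soc.\ Japan, 16 (1964), 159--181.

\end{thebibliography}

\end{document}
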